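\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Fu-Yau equation on astheno-K\"ahler manifolds]{A short proof of existence and uniqueness for the Fu-Yau equation on astheno-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chu, Huang and Zhu on the Fu-Yau equation on compact astheno-K\"ahler manifolds. No nonlinear a priori estimate is needed: existence comes from the implicit function theorem, and uniqueness from the strong maximum principle. The proof also removes the pointwise restrictions from the uniqueness statement, for both signs of the slope parameter.
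\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\geq2$, with associated metric $g$. Fix a constant $\alpha\neq0$ (the slope parameter), a smooth real $(1,1)$-form $\rho$ and a smooth real function $\mu$. The Fu-Yau equation for a real function $\vp$ is
\begin{equation}\label{FY}
\begin{split}
\ddbar(e^{\vp}\omega&-\alpha e^{-\vp}\rho)\wedge\omega^{n-2}\\
&+n\alpha(\ddbar\vp)^{2}\wedge\omega^{n-2}+\mu\frac{\omega^{n}}{n!}=0.
\end{split}
\end{equation}
We call a function $\vp\in C^{2}(M)$ \emph{admissible} if it satisfies the elliptic condition
\begin{equation}\label{elliptic}
\ti{\omega}_{\vp}:=e^{\vp}\omega+\alpha e^{-\vp}\rho+2n\alpha\ddbar\vp\in\Gamma_{2}(M).
\end{equation}
Here $\Gamma_{2}(M)$ consists of the continuous real $(1,1)$-forms $\chi$ such that $\chi\wedge\omega^{n-1}>0$ and $\chi^{2}\wedge\omega^{n-2}>0$ everywhere. Solutions are normalized by
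\begin{equation}\label{normalization}
\|e^{-\vp}\|_{L^{1}}=\int_{M}e^{-\vp}\omega^{n}=A.
\end{equation}

Equation \eqref{FY} arises from the Strominger system \cite{Str86} on torus fibrations. Fu and Yau solved it on K\"ahler surfaces \cite{FuY07,FuY08}, and Phong, Picard and Zhang later recovered their result by the Anomaly flow \cite{PPZflow}. On K\"ahler manifolds of higher dimension, the case $\alpha<0$ was settled in \cite{PPZneg}. Arbitrary $\alpha$ was treated by Chu, Huang and Zhu \cite{CHZa} and by Phong, Picard and Zhang \cite{PPZhess}.

In \cite{CHZ}, Chu, Huang and Zhu replaced the K\"ahler assumption by the astheno-K\"ahler condition of Jost and Yau \cite{JY93},
\begin{equation}\label{AK}
\ddbar\omega^{n-2}=0.
\end{equation}
Under \eqref{AK}, integrating \eqref{FY} shows that a solution can exist only if $\int_{M}\mu\,\omega^{n}=0$. As in \cite{CHZ}, this is assumed throughout. We call a constant \emph{uniform} if it depends only on $\alpha$, $\rho$, $\mu$ and $(M,\omega)$. The main result \cite[Theorem 1.1]{CHZ} provides uniform constants $A_{0},C_{0},\delta_{0},M_{0},D_{0}$ such that, for $A\leq A_{0}$, there is exactly one solution satisfying \eqref{elliptic}, \eqref{normalization} and
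\begin{equation}\label{restrictions}
e^{-\vp}\leq\delta_{0},\quad |\de\dbar\vp|_{g}\leq D,\quad D_{0}\leq D,\quad A\leq\frac{1}{C_{0}M_{0}D}.
\end{equation}
Our aim is a short proof of this theorem. We obtain it in the following stronger form, in which uniqueness does not require \eqref{restrictions}.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a compact astheno-K\"ahler manifold. There are positive uniform constants $A_{0},C_{0},\delta_{0},M_{0},D_{0}$ such that the following holds for every $A\in(0,A_{0}]$.
\begin{enumerate}[(i)]
\item Equation \eqref{FY} has a smooth solution $\vp_{A}$ satisfying \eqref{elliptic} and \eqref{normalization}. The interval $[D_{0},(C_{0}M_{0}A)^{-1}]$ is nonempty, and $\vp_{A}$ satisfies \eqref{restrictions} for every $D$ in it.
\item Every $C^{2}$ solution of \eqref{FY} satisfying \eqref{elliptic} and \eqref{normalization} is equal to $\vp_{A}$.
\end{enumerate}
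\end{theorem}

The proofs in \cite{CHZa,CHZ,PPZhess} use the continuity method. They rest on Moser iteration and on first, second and higher order estimates for the nonlinear equation. We replace all of this by two observations.

First, substitute $\vp=\psi-\log A$ in \eqref{FY} and multiply by $A$. The resulting equation makes sense at $A=0$, where it is \emph{linear} in $e^{\psi}$. The implicit function theorem at $A=0$ therefore yields $\vp_{A}$ for all small $A$.

Second, $\vp_{A}\to+\infty$ uniformly as $A\to0$. Given any admissible solution $\vp$, we can start with a member of this family lying above $\vp$ and increase $A$. If the two solutions touch, they coincide by the strong maximum principle. If they never touch, then $\|e^{-\vp}\|_{L^{1}}>A_{0}$. No bound on $\vp$ or its derivatives enters.

The same argument handles other normalizations, and shows that the solutions are ordered.

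\begin{theorem}\label{other}
Let $(M,\omega)$ be a compact astheno-K\"ahler manifold. Let $N(\vp)=\|e^{-\vp}\|_{L^{p}}$ for a fixed $p\in[1,\infty]$, or let $N(\vp)=\|e^{\vp}\|_{L^{1}}^{-1}$. There is a constant $A_{N}>0$, depending only on $N$, $\alpha$, $\rho$, $\mu$ and $(M,\omega)$, such that for each $A\in(0,A_{N}]$ equation \eqref{FY} has exactly one admissible solution with $N(\vp)=A$, and this solution is smooth. If $\vp$ and $\ti{\vp}$ are admissible solutions with $N(\vp)<N(\ti{\vp})\leq A_{N}$, then $\vp>\ti{\vp}$ on $M$.
\end{theorem}

Taking $p=n$ gives \cite[Theorems 1.2 and 1.3]{CHZ}. Both are proved there for $\alpha<0$, and the second is stated for K\"ahler manifolds.

The tools we use are not new. The implicit function theorem was applied to the Strominger system near a K\"ahler Calabi-Yau solution by Li and Yau \cite{LY05}, Andreas and Garcia-Fernandez \cite{AGF12}, and Collins, Picard and Yau \cite{CPY}. The last paper also exchanges large radius for small slope by scaling. A rescaling of \eqref{FY} like ours appears in Huang's work on adiabatic limits \cite{Hu20}, where it is combined with the estimates of \cite{CHZa}. The solution of the limiting linear equation is the function $h$ of \cite[Lemma 4.1]{CHZ}, where it starts the continuity path; we construct it again below by Gauduchon's argument \cite{Ga77}. Comparison with a continuous family of solutions is the classical sweeping principle associated with Serrin (see \cite{Mc61,Sa73}). As far as we know, these tools have not previously been used to bypass the a priori estimates for \eqref{FY}.

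Section 2 treats the linear equation, and Section 3 constructs the family of solutions. Theorems \ref{main} and \ref{other} are proved in Sections 4 and 5.

\section{The linear equation}

In this section, we study the equation obtained at $A=0$. Fix $\beta=\frac12$ and set
\[
C^{\beta}_{0}(M)=\Big\{f\in C^{\beta}(M)~\Big|~\int_{M}f\,\omega^{n}=0\Big\}.
\]
Apart from the implicit function theorem in Banach spaces, the paper uses only the following textbook facts. In (H) and (F), $P$ is a real scalar linear elliptic operator of second order on $M$.

\begin{itemize}
\item[(H)] \emph{Hopf's maximum principle.} Suppose that $P$ has continuous coefficients. If $w\in C^{2}(M)$, $w\geq0$ and $Pw=0$, then either $w>0$ everywhere or $w\equiv0$. The zero order coefficient $c$ may have any sign: since $w\geq0$, one can apply \cite[Theorem 3.5]{GT} with $c$ replaced by $\min(c,0)$.
\item[(F)] \emph{The Fredholm alternative.} Suppose that $P$ has smooth coefficients, and let $P^{*}$ be its formal $L^{2}$-adjoint. Then $\ker P$ and $\ker P^{*}$ consist of smooth functions and have the same finite dimension. The image of $P:C^{2,\beta}(M)\to C^{\beta}(M)$ consists of the functions $L^{2}$-orthogonal to $\ker P^{*}$ (see \cite[Appendix]{Be87}).
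\item[(R)] \emph{Regularity.} Let $u$ be a $C^{2}$ solution of $F(x,u,Du,D^{2}u)=0$, where $F$ is smooth. If the linearization at $u$ is elliptic, then $u$ is smooth \cite[Lemma 17.16]{GT}.
\end{itemize}

For a real $(1,1)$-form $\chi$, write
\[
\Delta_{\chi}w=\frac{\chi\wedge\ddbar w\wedge\omega^{n-2}}{\omega^{n}}.
\]
This operator is elliptic when $\chi\in\Gamma_{2}(M)$. Indeed, at a given point choose a unitary frame in which $\chi$ is diagonal, with eigenvalues $\lambda_{i}$ and elementary symmetric functions $\sigma_{1},\sigma_{2}>0$. Then
\[
\Delta_{\chi}w=\frac{1}{n(n-1)}\sum_{i}(\sigma_{1}-\lambda_{i})w_{i\bar{i}},
\]
and $\sigma_{1}>\lambda_{i}$ because $\sigma_{1}^{2}=\sum_{j}\lambda_{j}^{2}+2\sigma_{2}>\lambda_{i}^{2}$.

The astheno-K\"ahler condition is used only through the following consequence of Stokes' formula: for every smooth $(1,1)$-form $\eta$,
\begin{equation}\label{stokes}
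\int_{M}\ddbar\eta\wedge\omega^{n-2}=\int_{M}\eta\wedge\ddbar\omega^{n-2}=0.
\end{equation}

\begin{lemma}\label{linear}
Define $L$ by $(Lu)\,\omega^{n}=\ddbar(u\omega)\wedge\omega^{n-2}$. Then $L$ maps $C^{2,\beta}(M)$ onto $C^{\beta}_{0}(M)$, and $\ker L=\R e^{h}$ for a smooth function $h$ with $\int_{M}e^{-h}\omega^{n}=1$.
\end{lemma}

\begin{proof}
Both $L$ and $L^{*}$ have principal part $\Delta_{\omega}$. Taking $\eta=u\omega$ in \eqref{stokes} gives $L^{*}1=0$, so $L^{*}$ has no zero order term. If $L^{*}v=0$, then (H) applied to $\max_{M}v-v$ shows that $v$ is constant. Thus $\ker L^{*}=\R$. By (F), the image of $L$ is $C^{\beta}_{0}(M)$, and $\ker L$ is spanned by one smooth function $u_{0}\not\equiv0$.

Suppose that $u_{0}$ takes both signs. Then there is a smooth $f>0$ with $\int_{M}fu_{0}\,\omega^{n}=0$, and (F) gives $v\in C^{2,\beta}(M)$ with $L^{*}v=f>0$. This is impossible at a maximum point of $v$. We may therefore assume $u_{0}\geq0$, and then $u_{0}>0$ by (H). Take $h=\log u_{0}+c$, where the constant $c$ is fixed by $\int_{M}e^{-h}\omega^{n}=1$.
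\end{proof}

\section{A family of solutions}

In this section, we perturb $h$ to obtain solutions of \eqref{FY}. Write the left side of \eqref{FY} as $\mathcal{F}(\vp)\,\omega^{n}$, and put $\chi_{\vp}=e^{\vp}\omega+\alpha e^{-\vp}\rho$. The Leibniz rule gives
\begin{equation}\label{expanded}
\mathcal{F}(\vp)=\Delta_{\chi_{\vp}}\vp+n\alpha\frac{(\ddbar\vp)^{2}\wedge\omega^{n-2}}{\omega^{n}}+b(x,\vp,d\vp),
\end{equation}
where $b$ is a smooth function of its arguments. In particular, the linearization of $\mathcal{F}$ at $\vp$ has principal part $\Delta_{\ti{\omega}_{\vp}}$, which is elliptic if $\vp$ is admissible.

\begin{proposition}\label{family}
There are a uniform constant $A_{1}>0$ and a $C^{1}$ path $s\mapsto\psi_{s}\in C^{2,\beta}(M)$, $s\in[0,A_{1}]$, with $\psi_{0}=h$ and the following property. For $0<s\leq A_{1}$, the function
\[
\vp_{s}=\psi_{s}-\log s
\]
is a smooth admissible solution of \eqref{FY} with $\|e^{-\vp_{s}}\|_{L^{1}}=s$ and $\frac{\de\vp_{s}}{\de s}<0$.
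\end{proposition}

\begin{proof}
For $s\in\R$ and $\psi\in C^{2,\beta}(M)$, define $G(s,\psi)\in C^{\beta}(M)$ by
\[
\begin{split}
G(s,\psi)\,\omega^{n}={}&\ddbar(e^{\psi}\omega-s^{2}\alpha e^{-\psi}\rho)\wedge\omega^{n-2}\\
&+sn\alpha(\ddbar\psi)^{2}\wedge\omega^{n-2}+s\mu\frac{\omega^{n}}{n!}.
\end{split}
\]
Then
\begin{equation}\label{scaling}
G(0,\psi)=L(e^{\psi}),\qquad G(s,\psi)=s\,\mathcal{F}(\psi-\log s)\quad\text{for }s>0.
\end{equation}
For smooth $\psi$ we have $(\ddbar\psi)^{2}=\ddbar(\psi\ddbar\psi)$, so \eqref{stokes} and $\int_{M}\mu\,\omega^{n}=0$ give $\int_{M}G(s,\psi)\,\omega^{n}=0$. By approximation in $C^{2}$, the same holds for all $\psi\in C^{2,\beta}(M)$. We thus have a map
\[
\begin{gathered}
\Phi:\R\times C^{2,\beta}(M)\longrightarrow C^{\beta}_{0}(M)\times\R,\\
\Phi(s,\psi)=\Big(G(s,\psi),\ \int_{M}e^{-\psi}\omega^{n}-1\Big).
\end{gathered}
\]
It is smooth, because it is built from $e^{\pm\psi}$, derivatives and products, and H\"older spaces are Banach algebras.

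By Lemma \ref{linear}, $\Phi(0,h)=0$. The derivative in $\psi$ at this point is
\[
u\longmapsto\Big(L(e^{h}u),\ -\int_{M}e^{-h}u\,\omega^{n}\Big).
\]
By the same lemma, the first component maps onto $C^{\beta}_{0}(M)$ and its kernel consists of the constants. The second component sends a constant $c$ to $-c$. Hence the derivative is an isomorphism. The implicit function theorem gives $A_{1}>0$ and a $C^{1}$ path $\psi_{s}$, $s\in[0,A_{1}]$, with $\psi_{0}=h$ and $\Phi(s,\psi_{s})=0$. By \eqref{scaling}, $\vp_{s}$ solves \eqref{FY} for $s>0$, and
\[
\|e^{-\vp_{s}}\|_{L^{1}}=s\int_{M}e^{-\psi_{s}}\omega^{n}=s.
\]

As $s\to0^{+}$, we have, uniformly on $M$,
\[
\begin{gathered}
s\,\ti{\omega}_{\vp_{s}}=e^{\psi_{s}}\omega+s^{2}\alpha e^{-\psi_{s}}\rho+2sn\alpha\ddbar\psi_{s}\longrightarrow e^{h}\omega,\\
s\frac{\de\vp_{s}}{\de s}=s\frac{\de\psi_{s}}{\de s}-1\longrightarrow-1.
\end{gathered}
\]
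After decreasing $A_{1}$, it follows that $\ti{\omega}_{\vp_{s}}>0$ and $\frac{\de\vp_{s}}{\de s}<0$ for $0<s\leq A_{1}$. Thus $\vp_{s}$ is admissible, and it is smooth by (R). Since $\Phi$ and $h$ are determined by $\alpha$, $\rho$, $\mu$ and $(M,\omega)$, the path and the constant $A_{1}$ depend only on these data.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section, we compare an arbitrary admissible solution with the family $\vp_{s}$. We first show that two ordered solutions cannot touch unless they are equal.

\begin{lemma}\label{touching}
Let $\vp,\hat{\vp}\in C^{2}(M)$ be admissible solutions of \eqref{FY} with $\min_{M}(\hat{\vp}-\vp)=0$. Then $\hat{\vp}=\vp$.
\end{lemma}

\begin{proof}
Put $w=\hat{\vp}-\vp\geq0$. We have
\[
(\ddbar\hat{\vp})^{2}-(\ddbar\vp)^{2}=\ddbar(\hat{\vp}+\vp)\wedge\ddbar w
\]
and
\[
\Delta_{\chi_{\hat{\vp}}}\hat{\vp}-\Delta_{\chi_{\vp}}\vp
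=\tfrac12\Delta_{\chi_{\hat{\vp}}+\chi_{\vp}}w+\tfrac12\Delta_{\chi_{\hat{\vp}}-\chi_{\vp}}(\hat{\vp}+\vp).
\]
Hence, by \eqref{expanded},
\[
\begin{split}
0=\mathcal{F}(\hat{\vp})-\mathcal{F}(\vp)={}&\tfrac12\big(\Delta_{\ti{\omega}_{\hat{\vp}}}+\Delta_{\ti{\omega}_{\vp}}\big)w\\
&+\tfrac12\Delta_{\chi_{\hat{\vp}}-\chi_{\vp}}(\hat{\vp}+\vp)+b(x,\hat{\vp},d\hat{\vp})-b(x,\vp,d\vp).
\end{split}
\]
Apply the fundamental theorem of calculus to $\chi_{\vp+tw}$ and $b(x,\vp+tw,d\vp+t\,dw)$ on $0\leq t\leq1$. This writes the second line as $X(w)+cw$, with a continuous vector field $X$ and a continuous function $c$. The operator on the first line is elliptic, since both solutions are admissible. As $w$ vanishes at some point, (H) gives $w\equiv0$.
\end{proof}

\begin{proposition}\label{sweeping}
Let $\vp\in C^{2}(M)$ be an admissible solution of \eqref{FY}. Then either $\vp<\vp_{A_{1}}$ on $M$, or $\vp=\vp_{s}$ for some $s\in(0,A_{1}]$.
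\end{proposition}

\begin{proof}
The function
\[
m(s)=\min_{M}(\vp_{s}-\vp)=\min_{M}(\psi_{s}-\vp)-\log s
\]
is continuous on $(0,A_{1}]$ and tends to $+\infty$ as $s\to0^{+}$. If $m(A_{1})>0$, the first alternative holds. Otherwise $m(s)=0$ for some $s\in(0,A_{1}]$, and $\vp=\vp_{s}$ by Lemma \ref{touching}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $s\mapsto\psi_{s}$ is continuous from $[0,A_{1}]$ to $C^{2,\beta}(M)$, there are positive uniform constants $M_{0}$ and $D_{0}$ such that
\[
e^{|\psi_{s}|}\leq M_{0}\quad\text{and}\quad|\de\dbar\psi_{s}|_{g}\leq D_{0}\qquad\text{for all }s\in[0,A_{1}].
\]
Choose any positive uniform constants $C_{0}$ and $\delta_{0}$, for instance $C_{0}=\delta_{0}=1$, and set
\[
A_{0}=\min\Big\{A_{1},\ \frac{\delta_{0}}{M_{0}},\ \frac{1}{C_{0}M_{0}D_{0}}\Big\}.
\]
Let $0<A\leq A_{0}$.

\textbf{Existence.} By Proposition \ref{family}, $\vp_{A}$ is a smooth solution of \eqref{FY} satisfying \eqref{elliptic} and \eqref{normalization}. Moreover,
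\[
\frac{A}{M_{0}}\leq e^{-\vp_{A}}\leq M_{0}A\leq\delta_{0},\qquad
|\de\dbar\vp_{A}|_{g}\leq D_{0}\leq\frac{1}{C_{0}M_{0}A}.
\]
This proves (i).

\textbf{Uniqueness.} Let $\vp$ be an admissible solution with $\|e^{-\vp}\|_{L^{1}}=A$. The inequality $\vp<\vp_{A_{1}}$ would give $A>\|e^{-\vp_{A_{1}}}\|_{L^{1}}=A_{1}$, which is false. By Proposition \ref{sweeping}, $\vp=\vp_{s}$ for some $s$, and then $s=\|e^{-\vp_{s}}\|_{L^{1}}=A$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{other}}

In this section, we use the monotonicity of the family to change the normalization.

\begin{proof}[Proof of Theorem \ref{other}]
Each functional $N$ in the statement is positive and continuous on $C^{0}(M)$. It satisfies $N(\vp+c)=e^{-c}N(\vp)$ for constants $c$, and $N(\vp)>N(\hat{\vp})$ whenever $\vp<\hat{\vp}$ on $M$. By Proposition \ref{family}, the function
\[
s\longmapsto N(\vp_{s})=sN(\psi_{s})
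\]
is therefore continuous and strictly increasing on $(0,A_{1}]$, and tends to $0$ as $s\to0^{+}$. So it is a bijection onto $(0,A_{N}]$, where $A_{N}:=N(\vp_{A_{1}})$.

An admissible solution with $N(\vp)\leq A_{N}$ cannot satisfy $\vp<\vp_{A_{1}}$, so it is one of the $\vp_{s}$ by Proposition \ref{sweeping}. This proves existence, uniqueness and smoothness. Finally, if $N(\vp)<N(\ti{\vp})\leq A_{N}$, then $\vp=\vp_{s}$ and $\ti{\vp}=\vp_{\ti{s}}$ with $s<\ti{s}$. Since $\frac{\de\vp_{s}}{\de s}<0$, we conclude that $\vp>\ti{\vp}$ on $M$.
\end{proof}

\end{document}
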